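\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The singular limit of the coupled Kobayashi--Warren--Carter system]{Convergence of the coupled Kobayashi--Warren--Carter system to a fractional time system in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the singular limit of the fully coupled one-dimensional Kobayashi--Warren--Carter system for any finite number of grains.
The limit couples fractional time differential equations at the grain boundaries to a differential inclusion for the orientations.
Convergence holds on every bounded time interval, through collisions of facets.
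For step initial orientations, the error is of the order of the interface thickness, and this order is optimal.
We also prove that the unregularised one-dimensional system has a unique global solution for all finite-energy data with positive order parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The Kobayashi--Warren--Carter system \cite{KWC} describes a polycrystal by an orientation $u$ and an order parameter $v$.
In one space dimension, its energy is
\[
 E^\eps(u,v)=\int v^2\,d|u_x|+\int\Big(\frac\eps2v_x^2+\frac{a^2}{2\eps}(v-1)^2\Big)dx,
\]
where $a\ge0$ and $\eps>0$ is the thickness of a grain boundary.
In the time scale found by Giga, Kubo, Kuroda, Okamoto, Sakakibara and Uesaka \cite{GKKOSU}, the gradient flow reads
\begin{align}
 v_t&=\eps^2v_{xx}+a^2(1-v)-2\eps v|u_x|,\label{Ev}\\
 \alpha(v)u_t&=\Big(v^2\frac{u_x}{|u_x|}\Big)_x.\label{Eu}
\end{align}
We allow any positive $\alpha\in C^1(0,\infty)$.
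After rescaling $u$ and $t$, the original model corresponds to $a=1$ and $\alpha(v)=\tau_0v^2$ with $\tau_0>0$.

The $\Gamma$-limit of $E^\eps$ is known \cite{GOU,GOSU}, but it does not by itself give the limit dynamics.
The main theorem of \cite{GKKOSU} treats the linear equation obtained from \eqref{Ev} by freezing $u$ as a function with one jump.
It shows that the value of $v$ at the jump converges to a solution of a fractional time differential equation.
For the coupled problem, a limit system is derived there formally, under the postulate that $u$ remains a step function.
Our aim is to prove convergence for the coupled problem.

We work on $\T=\R/L\mathbf Z$.
The function $v$ is periodic, and $u(x+L)=u(x)+b$ for a fixed $b\in\R$, so that $u_x$ and $u_t$ are defined on $\T$.
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$.
A \emph{solution} on $[0,T]$ is a pair such that
\begin{gather*}
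 u-bx/L\in H^1(0,T;L^2(\T))\cap L^\infty(0,T;BV(\T)),\\
 v\in H^1(0,T;L^2(\T))\cap L^\infty(0,T;H^1(\T)),
\end{gather*}
the continuous function $v$ is positive, \eqref{Ev} holds in distributions, and there is $Z\in L^2(0,T;H^1(\T))$ with
\begin{equation}\label{EZ}
 \alpha(v)u_t=Z_x,\qquad |Z|\le v^2,\qquad Zu_x=v^2|u_x|\qquad\text{for a.e. }t.
\end{equation}
Thus $z=Z/v^2$ is a Cahn--Hoffman field.

This setting includes problems on an interval.
We reflect $v$ evenly at the end points, and we reflect $u$ evenly for the Neumann problem and oddly about its boundary values for the Dirichlet problem.
These symmetries persist by the uniqueness below.
If the Dirichlet values are not attained, reflection gives the usual relaxed boundary conditions; cf.\ \cite{MSW}.

\begin{thm}[Unique solvability]\label{TWP}
Let $u_0-bx/L\in BV(\T)$ and $0<v_0\in H^1(\T)$.
For every $T>0$, the system \eqref{Ev}--\eqref{Eu} has exactly one solution on $[0,T]$ with initial data $(u_0,v_0)$.
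It satisfies $\int_0^T\|v_t\|_\infty\,dt<\infty$ and
\begin{gather}
 |u_x(t)|(\T)\le|u_{0x}|(\T),\label{ETV}\\
 2^{-1-t/t_*}\min(1,\min v_0)\le v(\cdot,t)\le\max(1,\max v_0),\label{EPos}\\
 E^\eps(u(t),v(t))+\int_0^t\!\!\int_\T\big(\alpha(v)u_t^2+\eps^{-1}v_t^2\big)\le E^\eps(u_0,v_0).\label{EEn}
\end{gather}
For $\eps\le1$, the constant $t_*>0$ depends only on $L$ and on an upper bound for $|u_{0x}|(\T)$.
\end{thm}

We next describe the limit.
Fix an increasing sequence $(p_j)_{j\in\mathbf Z}$ with $p_{j+m}=p_j+L$, and set $\ell_j=p_j-p_{j-1}$.
For $h=(h_j)$ with $h_{j+m}=h_j+b$, let $u^h$ be the function equal to $h_j$ on the facet $(p_{j-1},p_j)$, and let $d_j=h_{j+1}-h_j$.
We fix initial heights $h^0$, with jumps $d_j^0$.

We call an even Lipschitz function $\varphi$ a \emph{well} if $\varphi(0)<1$, if $\varphi$ and $\varphi'$ decay exponentially, and if for each $R>0$ there is $c_R>0$ such that
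\[
 -\varphi'(y)\ge c_R\,y\quad\text{for a.e. }y\in(0,R).
\]
The well is \emph{sharp} if $c_R\,y$ can be replaced by $c_R$.
For example, $ce^{-\mu|y|}$ is a sharp well for $0<c<1$ and $\mu>0$.
We fix profiles $\varphi_j=\varphi_{j+m}$ satisfying one of the following:
\begin{itemize}
\item[(W)] every $\varphi_j$ is a well;
\item[(F)] every $\varphi_j$ is zero, and every $d_j^0$ is nonzero.
\end{itemize}
We set
\[
 \bar v_0^\eps(x)=1-\sum_{j\in\mathbf Z}\varphi_j\Big(\frac{x-p_j}\eps\Big),\qquad
 G_t(y)=\frac{e^{-a^2t-y^2/4t}}{\sqrt{4\pi t}}.
\]
The limit system, for absolutely continuous $h$ with $h(0)=h^0$ and continuous $\xi$, is
\begin{align}
 \alpha(1)\ell_j\dot h_j&=\xi_j^2\chi_j-\xi_{j-1}^2\chi_{j-1},\qquad\chi_j\in\operatorname{Sgn}d_j,\label{Eh}\\
 \xi_j(t)&=1-W_j(0,t),\label{Exi}
\end{align}
where
\begin{equation}\label{EW}
 W_j(y,t)=(G_t*\varphi_j)(y)+2\int_0^tG_{t-s}(y)\,|d_j(s)|\,\xi_j(s)\,ds.
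\end{equation}
Here $\xi_j$ and $\chi_j$ are $m$-periodic in $j$, and $\operatorname{Sgn}$ is the sign graph, with $\operatorname{Sgn}0=[-1,1]$.
The multivalued sign continues the motion past a \emph{collision}, that is, a time at which some $d_j$ vanishes.
Following \cite{GKKOSU}, we put
\[
 f(t)=2G_t(0)=\frac{e^{-a^2t}}{\sqrt{\pi t}},\qquad m_a(t)=2\Big(f(t)+a^2\int_0^tf(s)\,ds-a\Big).
\]

\begin{lemma}[Limit system]\label{LLim}
The system \eqref{Eh}--\eqref{Exi} has a unique solution $(h,\xi)$ on $[0,\infty)$, and $0<\xi_j\le1$.
If $\varphi_j=c_je^{-a|y|}$, where $c_j=0$ in case \textup{(F)}, then $\xi_j$ is locally absolutely continuous and
\begin{equation}\label{EFrac}
 \int_0^tm_a(t-s)\dot\xi_j(s)\,ds=-2\big((|d_j(t)|+a)\xi_j(t)-a\big)\quad\text{for a.e. }t.
\end{equation}
\end{lemma}

Before the first collision, \eqref{Eh} and \eqref{EFrac} form the system predicted in \cite{GKKOSU}.
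For $a=0$, equation \eqref{EFrac} is the Caputo equation $\partial_t^{1/2}\xi_j=-|d_j|\xi_j$.

Let $(u^\eps,v^\eps)$ be the solution of \eqref{Ev}--\eqref{Eu} with data $(u_0^\eps,v_0^\eps)$, and set
\[
 \mathcal E^\eps(T)=\sup_{0\le t\le T}\Big(\|u^\eps(t)-u^{h(t)}\|_2+\Big\|v^\eps(t)-1+\sum_{j\in\mathbf Z}W_j\Big(\frac{\cdot-p_j}\eps,t\Big)\Big\|_\infty\Big).
\]
In our main result, $u_0^\eps$ need not be a step function, and its variation need not be concentrated near the points $p_j$.

\begin{thm}[Convergence]\label{TMain}
Assume \textup{(W)} and
\[
 \sup_\eps E^\eps(u_0^\eps,v_0^\eps)<\infty,\qquad\|u_0^\eps-u^{h^0}\|_1\to0,\qquad\|v_0^\eps-\bar v_0^\eps\|_\infty\to0.
\]
Then $\mathcal E^\eps(T)\to0$ as $\eps\to0$, for every $T>0$.
In particular, $v^\eps(p_j,\cdot)\to\xi_j$ uniformly on $[0,T]$, and the graph of $v^\eps$ over $\T\times[0,T]$ converges in the Hausdorff distance to the graph of
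\[
 \Xi(x,t)=\begin{cases}[\xi_j(t),1]&\text{if }x=p_j,\\ \{1\}&\text{if }x\notin\{p_j\}_{j\in\mathbf Z}.\end{cases}
\]
\end{thm}

For step initial orientations we obtain the exact order of the error.

\begin{thm}[Rate and shape of facets]\label{TRate}
Let $u_0^\eps=u^{h^0}$ and $T>0$.
In case \textup{(W)}, assume that
$\|v_0^\eps-\bar v_0^\eps\|_\infty+\eps\|(v_0^\eps-\bar v_0^\eps)_x\|_\infty=O(\eps)$.
In case \textup{(F)}, let $v_0^\eps\equiv1$.
There are $C,c>0$ such that the following statements hold for small $\eps$.
\begin{enumerate}
\item[(i)] We have $\mathcal E^\eps(T)\le C\eps$.
For $t\le T$, the function $u^\eps(t)$ is constant on each interval $(p_{j-1}+C\eps^2,p_j-C\eps^2)$.
\item[(ii)] Suppose that all wells are sharp or that \textup{(F)} holds.
If no $d_j$ vanishes on $[0,T]$, then for $t\le T$ the function $u^\eps(t)$ is constant on each $(p_{j-1},p_j)$.
\item[(iii)] Suppose that $\alpha(v)=\tau_0v^2$, all wells are sharp, all $d_j^0\ne0$, and the right-hand side of \eqref{Eh} is nonzero at $t=0$ for some $j$.
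Then $\mathcal E^\eps(T)\ge c\eps$.
\end{enumerate}
\end{thm}

Part (ii) proves the postulate of \cite{GKKOSU} before the first collision.
Near a collision the postulate can fail for every small $\eps$; see Remark \ref{RSplit}.
Hence one cannot simply construct step function solutions and pass to the limit.

The situation of \cite[Theorem 1.5]{GKKOSU} is the Dirichlet problem with one jump and profile $ce^{-a|y|}$, for which $h$ is constant.
That theorem allows every $c\in\R$ and needs no energy bound, because it concerns the frozen linear equation.
For $a>0$ and $c\notin[0,1]$, however, the initial weight $v^2$ is not minimal at the jump, so the criterion in \cite[Section 4]{GKKOSU} for the frozen function to solve \eqref{Eu} fails.
We do not treat $c=1$, limit orientations other than step functions, or higher dimensions.

Let us compare Theorem \ref{TWP} with earlier work.
Existence has been studied extensively for systems in which the weight $v^2$ is replaced by a positive one or linear diffusion is added to \eqref{Eu}; see \cite{IKY,MoS,MSW} and the references in \cite{GKOS}.
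Uniqueness in one dimension with added diffusion is proved in \cite{IKY}.
More recently, well-posedness with a mobility depending on $v$ has been obtained for pseudo-parabolic and parabolic variants \cite{AMS,MiS}.
Unique solvability of the original system is listed as open, even in one dimension, in the recent paper \cite{GKOS}.
Our starting point is \eqref{ETV}: the \emph{unweighted} variation cannot increase, and this keeps $v$ positive.
An analogue of \eqref{ETV} for weighted total variation denoising is due to Hinterm\"uller, Papafitsoros and Rautenberg \cite{HPR}.
We also use the idea of testing the persistence of a facet by interpolating its Cahn--Hoffman field, which is known for a given weight \cite{GGK}.
The difficulty here is that the weight depends on the facet being tested.

The paper is arranged in the following way.
Section \ref{S2} studies the limit system, and Section \ref{S3} proves Theorem \ref{TWP}.
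Section \ref{S4} shows that the variation of $u^\eps$ is confined near the points $p_j$.
Section \ref{S5} deduces convergence and the upper bound for the error.
Section \ref{S6} discusses facet splitting and the lower bound.

\section{Equations with fractional time derivative}\label{S2}

We first record three estimates for $G$.
The substitution $r=|y|/(2\sqrt s)$ gives, for $y\ne0$,
\begin{equation}\label{EG1}
 \tfrac12e^{-a^2t}\operatorname{erfc}\Big(\frac{|y|}{2\sqrt t}\Big)\le\int_0^t|G_s'(y)|\,ds\le\tfrac12.
\end{equation}
Integrating the upper bound over $[y-\rho,y+\rho]$, we get
\begin{equation}\label{EG2}
 \int_0^t\sup_{|y'|\le\rho}|G_s(y-y')-G_s(y)|\,ds\le\rho.
\end{equation}

\begin{lemma}\label{LWell}
Let $\varphi$ be a well and $R,T>0$.
There is $c>0$ such that $-(G_t*\varphi)'(y)\ge cy$ for $0<y\le R$ and $0<t\le T$.
If $\varphi$ is sharp, then also $-(G_t*\varphi)'(y)\ge c\min(1,y/\sqrt t)$.
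\end{lemma}
\begin{proof}
Since $\varphi'$ is odd,
\[
 -(G_t*\varphi)'(y)=\int_0^\infty G_t(y-y')\big(1-e^{-yy'/t}\big)\big(-\varphi'(y')\big)\,dy'.
\]
The integrand is nonnegative.
On $y+\sqrt t<y'<y+2\sqrt t$, the first factor has integral at least $c$, and the second is at least $c\min(1,y/\sqrt t)$.
The third is at least $c(y+\sqrt t)$, and at least $c$ for a sharp well.
\end{proof}

We call $(h,\xi)$ a \emph{$\sigma$-solution} on $[0,T]$ if it satisfies \eqref{Eh} and \eqref{Exi} with errors $r_j$ and $s_j$ added to the respective right-hand sides, where
\[
 |h_j(0)-h_j^0|+\|r_j\|_{L^1(0,T)}+\sup_{[0,T]}|s_j|\le\sigma\quad\text{for all }j.
\]
The inclusion $\chi_j\in\operatorname{Sgn}d_j$ is still required to hold exactly.

\begin{lemma}[Stability]\label{LStab}
Let $(h,\xi)$ and $(\tilde h,\tilde\xi)$ be $\sigma$-solutions on $[0,T]$ with $|d_j|,|\tilde d_j|,|\xi_j|,|\tilde\xi_j|\le C_0$.
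Then $|h_j-\tilde h_j|+|\xi_j-\tilde\xi_j|\le C\sigma$ on $[0,T]$, where $C$ depends only on $C_0$, $T$, $\alpha(1)$ and the $\ell_j$.
\end{lemma}
\begin{proof}
Let $H^2=\sum_{j=1}^m\ell_j(h_j-\tilde h_j)^2$ and $X=\max_j|\xi_j-\tilde\xi_j|$.
Summation by parts and the inequality $(\chi_j-\tilde\chi_j)(d_j-\tilde d_j)\ge0$ give
\begin{align*}
 \alpha(1)H\dot H&=-\sum_{j=1}^m(\xi_j^2\chi_j-\tilde\xi_j^2\tilde\chi_j)(d_j-\tilde d_j)+\sum_{j=1}^m(r_j-\tilde r_j)(h_j-\tilde h_j)\\
 &\le CH\Big(X+\sum_{j=1}^m|r_j-\tilde r_j|\Big).
\end{align*}
Hence $H(t)\le C\sigma+C\int_0^tX$.
Together with \eqref{Exi}, this yields
\[
 (H+X)(t)\le C\sigma+C\int_0^t(t-s)^{-1/2}(H+X)(s)\,ds.
\]
We multiply by $e^{-\lambda t}$ and take the supremum.
For large $\lambda$, the integral is absorbed into the left-hand side.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LLim}, first part]
Uniqueness is Lemma \ref{LStab} with $\sigma=0$.
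Existence and the bounds on $\xi_j$ are proved in Section \ref{S5}.
Here we derive \eqref{EFrac}, dropping the index $j$ and writing $*$ for convolution in time.

As in \cite{GKKOSU}, we use the Laplace transform.
With $\kappa=\sqrt{\lambda+a^2}$, the transforms of $f$, $m_a$ and $t\mapsto\int G_t(y)e^{-a|y|}dy$ are $1/\kappa$, $2(\kappa-a)/\lambda$ and $(\kappa-a)/(\lambda\kappa)$.
So the last function equals $1-a\,(1*f)$, and $m_a*f=2-2a\,(1*f)$.
Thus \eqref{Exi} says that $\xi(0)=1-c$ and
\begin{equation}\label{EVol}
 \xi-\xi(0)=f*g,\qquad g=ac-|d|\xi.
\end{equation}
By \eqref{Eh}, $|d|$ is locally Lipschitz.
The linear Volterra equation
\[
 \zeta=g(0)f-f*\big(|d|'\,(\xi(0)+1*\zeta)+|d|\zeta\big)
\]
has a solution $\zeta\in L^1(0,T)$, by contraction in an exponentially weighted norm.
Integration shows that $\xi(0)+1*\zeta$ solves \eqref{EVol}.
That equation determines $\xi$ uniquely for given $d$, so $\xi$ is absolutely continuous.
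Finally,
\[
 m_a*(\xi-\xi(0))=1*\big(2g-2a(\xi-\xi(0))\big)=1*\big(2a-2(|d|+a)\xi\big),
\]
and differentiation gives \eqref{EFrac}.
\end{proof}

\section{Unique solvability}\label{S3}

In this section, constants may depend on $\eps$, $T$ and the data unless stated otherwise.
We construct a solution by finite differences in space; see \cite{OKS} for a related numerical scheme.

\begin{proof}[Proof of Theorem \ref{TWP}]
\emph{Step 1: the scheme.}
Let $k=L/n$ and $x_i=ik$.
Let $D^\pm$ be the forward and backward difference quotients, and for $n$-periodic sequences let $\|g\|_p^p=k\sum_{i=1}^n|g_i|^p$.
For $v_{i+n}=v_i$ and $u_{i+n}=u_i+b$, we set
\[
 q_i=u_{i+1}-u_i,\quad\gamma(q)=\sqrt{q^2+k^4},\quad\mu_i=\gamma(q_i)/k,\quad Z_i=v_i^2\gamma'(q_i).
\]
We solve the ordinary differential equations
\begin{equation}\label{EDis}
 \dot v_i=\eps^2D^+D^-v_i+a^2(1-v_i)-2\eps\mu_iv_i,\qquad\alpha(v_i)\dot u_i=D^-Z_i
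\end{equation}
in the region $\{v_i>0\}$.
Initially $v_i=v_0(x_i)$, and $u_i$ is the mean of $u_0$ on $(x_{i-1},x_i)$.
The energy
\[
 E_n=k\sum_{i=1}^n\Big(\mu_iv_i^2+\frac\eps2|D^+v_i|^2+\frac{a^2}{2\eps}(v_i-1)^2\Big)
\]
satisfies $\dot E_n=-k\sum(\alpha(v_i)\dot u_i^2+\eps^{-1}\dot v_i^2)$.
The number $q_i(0)$ is the integral against $u_{0x}$ of the hat function centred at $x_i$.
Hence $\sum|q_i(0)|\le M:=|u_{0x}|(\T)$ and $\limsup_nE_n(0)\le E^\eps(u_0,v_0)$.

The eigenvalues of $-D^+D^-$ are $4k^{-2}\sin^2(\pi l/n)$, $-n/2<l\le n/2$, and they are comparable to $(l/L)^2$.
Fourier expansion of $S(t)=\exp(t\eps^2D^+D^-)$ therefore gives
\begin{equation}\label{ES}
 \|S(t)g\|_\infty\le\Big(\frac1L+\frac{C_0}{\eps\sqrt t}\Big)\|g\|_1,\qquad\|S(t)D^+g\|_\infty\le Ct^{-3/4}\|g\|_2,
\end{equation}
uniformly in $n$, with an absolute constant $C_0$.

\emph{Step 2: variation and positivity.}
Since $\operatorname{sgn}q_i=\operatorname{sgn}Z_i$, for a.e.\ $t$ we have
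\[
 \frac d{dt}\sum_{i=1}^n|q_i|=-\sum_{i=1}^n(\operatorname{sgn}Z_i-\operatorname{sgn}Z_{i-1})\frac{Z_i-Z_{i-1}}{k\alpha(v_i)}\le0.
\]
Thus $\sum|q_i|\le M$, and $\|\mu\|_1\le M+1$ for large $n$.
The maximum principle gives the upper bound in \eqref{EPos}.

For a starting time $s$, let $\psi$ solve $\dot\psi=\eps^2D^+D^-\psi-2\eps\mu\psi$ with $\psi(s)=1$.
Then $0\le\psi\le1$, and \eqref{ES} gives
\[
 1-\psi(t)\le2(M+1)\big(\eps(t-s)/L+2C_0\sqrt{t-s}\big)\le\tfrac12\quad\text{for }t-s\le t_*,
\]
with $t_*$ as in the statement.
For $0\le\lambda\le1$, the function $\lambda\psi$ is a subsolution of the first equation in \eqref{EDis}.
So $\min(1,\min_iv_i)$ drops by at most a factor $2$ during a time $t_*$.
This proves \eqref{EPos} for the scheme, whose solution is therefore global.

\emph{Step 3: the time derivative.}
Let $w=\dot v$ and $g_i=Z_i/v_i$.
Then $v_i\dot\mu_i=g_iD^+\dot u_i$, and so
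\[
 \dot w_i=\eps^2D^+D^-w_i-(a^2+2\eps\mu_i)w_i-2\eps D^+(g_{i-1}\dot u_i)+2\eps\dot u_iD^-g_i.
\]
We have $\|g\|_\infty\le C$ and $\|D^-g\|_2\le C(1+\|\dot u\|_2)$.
Moreover, $\|D^-v(0)\|_2$ and $\|w(0)-\eps^2D^+D^-v(0)\|_1$ are bounded.
Duhamel's formula and \eqref{ES} give
\[
 \|w(t)\|_\infty\le Ct^{-3/4}+C\int_0^t(t-s)^{-3/4}\big(\|w(s)\|_\infty+1+\|\dot u(s)\|_2^2\big)\,ds.
\]
Now $t^{-3/4}\in L^{5/4}(0,T)$, and $\|\dot u\|_2^2$ is bounded in $L^1(0,T)$.
We multiply by $e^{-\lambda t}$ with $\lambda$ large and apply Young's convolution inequality.
This bounds $\|w\|_\infty$ in $L^{5/4}(0,T)$, uniformly in $n$.

\emph{Step 4: passage to the limit.}
Let $u^n=u_i$ on $(x_{i-1},x_i)$, and let $v^n$ and $Z^n$ be the piecewise linear interpolants.
Let $\mu^n=\sum_i\gamma(q_i)\delta_{x_i}\,dt$.
By the above bounds and the Arzel\`a--Ascoli theorem, along a subsequence $v^n\to v$ uniformly and $u^n\to u$ in $C([0,T];L^2)$.
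We may also assume that $Z^n\rightharpoonup Z$ in $L^2(0,T;H^1)$, that the time derivatives converge weakly in $L^2$, and that $\mu^n$ converges weakly to a measure $\mu\ge|u_x|\,dt$.
In the limit, $|Z|\le v^2$, $\alpha(v)u_t=Z_x$, and \eqref{Ev} holds with $\mu$ in place of $|u_x|$.

Since $0\le\gamma(q)-q\gamma'(q)\le k^2$, we have
\[
 \iint v^2\,d\mu=\lim_n\iint Z^n\,du^n_x\,dt=\iint Z\,du_x\,dt\le\iint v^2\,d|u_x|\,dt\le\iint v^2\,d\mu.
\]
For the second equality, we integrate by parts and pair $Z^n_x$ with the strongly convergent functions $u^n-bx/L$.
Equality throughout gives $\mu=|u_x|\,dt$ and $Zu_x=v^2|u_x|$.
Thus $(u,v)$ is a solution.
The asserted estimates pass to the limit by lower semicontinuity.

\emph{Step 5: uniqueness.}
Let $(u_1,v_1)$ be this solution, and let $(u_2,v_2)$ be any solution with the same data.
Set $U=u_1-u_2$, $w=v_1-v_2$, $z_i=Z_i/v_i^2$ and $\Gamma=1+\|\partial_tu_2\|_2\in L^2(0,T)$.
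Since $\|z_2\|_{H^1}\le C\Gamma$, integration by parts gives
\begin{equation}\label{EKey0}
 \Big|\int_\T\phi z_2\,dU_x\Big|\le C\Gamma\|\phi\|_{H^1}\|U\|_2\quad\text{for }\phi\in H^1(\T).
\end{equation}
The measures $Q_1=|u_{1x}|-z_2u_{1x}$ and $Q_2=|u_{2x}|-z_1u_{2x}$ are nonnegative, and
\[
 (z_1-z_2)U_x=Q_1+Q_2,\qquad|u_{1x}|-|u_{2x}|=z_2U_x+Q_1.
\]
The differences of the equations are
\begin{align*}
 \alpha(v_1)U_t&=\big(v_1^2(z_1-z_2)+(v_1^2-v_2^2)z_2\big)_x-(\alpha(v_1)-\alpha(v_2))\partial_tu_2,\\
 w_t&=\eps^2w_{xx}-a^2w-2\eps w|u_{1x}|-2\eps v_2(z_2U_x+Q_1).
\end{align*}
We test them with $U$ and $w$, respectively.
Since $w$ is bounded and $v_1^2\ge c_1>0$, \eqref{EKey0} yields
\begin{align*}
 \frac12\frac d{dt}\int_\T\alpha(v_1)U^2+c_1Q_1(\T)&\le C\|\partial_tv_1\|_\infty\|U\|_2^2+C\Gamma\|w\|_{H^1}\|U\|_2,\\
 \frac12\frac d{dt}\|w\|_2^2+\eps^2\|w_x\|_2^2&\le C_1Q_1(\T)+C\Gamma\|w\|_{H^1}\|U\|_2.
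\end{align*}
Adding $c_1/C_1$ times the second inequality to the first cancels $Q_1$.
By Young's inequality, $Y=\int\alpha(v_1)U^2+(c_1/C_1)\|w\|_2^2$ satisfies
\[
 \dot Y\le C\big(\Gamma^2+\|\partial_tv_1\|_\infty\big)Y.
\]
The coefficient is integrable and $Y(0)=0$, so $Y\equiv0$.
\end{proof}

\section{Confinement of the variation}\label{S4}

From now on, $T$ is fixed, the data are as in Theorem \ref{TMain} or \ref{TRate}, and $\eps$ is small.
We write $(u,v)$ for $(u^\eps,v^\eps)$ and put $\eta=\|v_0^\eps-\bar v_0^\eps\|_\infty$.
Unless stated otherwise, constants are independent of $\eps$ and of the parameters $\rho$ and $t_1$ introduced below.
The initial energy is bounded and $v_0^\eps\ge c$, so Theorem \ref{TWP} gives a constant $v_*>0$ with
\begin{equation}\label{EUnif}
 v_*\le v\le2,\qquad|u_x|(\T)\le C,\qquad\int_0^T\big(\|u_t\|_2^2+\eps^{-1}\|v_t\|_2^2\big)\,dt\le C.
\end{equation}
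The bound on the variation also implies $\|u_0^\eps-u^{h^0}\|_2\to0$.

We use the variable $y=x/\eps$, with $P_j=p_j/\eps$ and $V(y,t)=v(\eps y,t)$.
Let $\nu_t=2v|u_x(t)|$.
The same symbol denotes its image under $x\mapsto x/\eps$, a periodic measure with bounded mass per period.
Then $V_t=V_{yy}+a^2(1-V)-\nu_t$, and so
\begin{equation}\label{EDuh}
 1-V(t)=G_t*(1-V(0))+\int_0^tG_{t-s}*\nu_s\,ds.
\end{equation}
Since $\|G_{t-s}*\nu_s\|_\infty\le C(t-s)^{-1/2}$, every measurable $\mathcal B\subset(0,t)$ satisfies
\begin{equation}\label{EBad}
 0\le\int_{\mathcal B}G_{t-s}*\nu_s\,ds\le C|\mathcal B|^{1/2}.
\end{equation}
In particular, because the $\varphi_j$ are Lipschitz,
\begin{equation}\label{EShort}
 \|v(t)-\bar v_0^\eps\|_\infty\le\eta+C\sqrt t,\qquad\|u(t)-u_0^\eps\|_2\le C\sqrt t.
\end{equation}

For $0\le\rho\le1$, we set
\[
 I_j=[p_j-\eps\rho,p_j+\eps\rho],\qquad J_j=(p_{j-1}+\eps\rho,p_j-\eps\rho),\qquad J=\bigcup_{j=1}^mJ_j\subset\T.
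\]
We say that $u(t)$ is \emph{$\rho$-confined} if it is constant on each $J_j$.

Suppose that $P_j$ is a nearest point to $y$ among the $P_i$.
In a formula such as \eqref{EDuh}, consider the terms due to the profiles $\varphi_i$ and to sources of bounded mass in $I_i$, for $i\ne j$.
Their sum and its $y$-derivative are $O(e^{-c/\eps})$, since $|y-P_i|\ge c|i-j|/\eps$.
We call these the \emph{remote terms}.

\subsection{A criterion for confinement}

On $J_j=(A,B)$, we define
\[
 \theta(x,t)=\frac{\int_A^x\alpha(v)}{\int_A^B\alpha(v)},\qquad\Lambda\phi=(1-\theta)\phi(A)+\theta\phi(B),\qquad\bar u=\bar u_j=\int_A^Bu\,\theta_x\,dx.
\]
Outside $J$ we put $\Lambda\phi=\phi$.
The operator $\Lambda$ preserves order and is bounded on $H^1(\T)$.
Let
\[
 N(t)=\Big(\int_J\alpha(v)(u-\bar u)^2\,dx\Big)^{1/2}.
\]
This function vanishes exactly when $u(t)$ is $\rho$-confined.
It is absolutely continuous, being the norm of an element of $H^1(0,T;L^2(J))$.
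Since $\alpha(v)(u-\bar u)$ has mean zero on each $J_j$,
\begin{equation}\label{EN0}
 N\dot N=\int_JZ_x(u-\bar u)+\frac12\int_J\alpha'(v)v_t(u-\bar u)^2.
\end{equation}
For the same reason, we may replace $Z$ here by $Z-\Lambda Z$, which vanishes on $\partial J$.
Integrating by parts and using \eqref{EZ}, we obtain
\begin{equation}\label{EN}
 N\dot N\le-\int_J\big(v^2-\Lambda|Z|\big)\,d|u_x|+C\int_J|v_t|(u-\bar u)^2.
\end{equation}

We would like to know that $v^2\ge\Lambda(v^2)$, but any variation of $u$ inside $J$ lowers $v$ there.
We therefore sweep this part of the source to $\partial J$, as in classical balayage.
Define $\tilde\nu_t$ by
\[
 \int_\T\phi\,d\tilde\nu_t=\int_\T\Lambda\phi\,d\nu_t.
\]
It is nonnegative, is supported in $\bigcup I_j$, and has the same mass as $\nu_t$.
Given $t_1\ge0$, we define $\tilde v(\eps y,t)=\tilde V(y,t)$ for $t\ge t_1$ by
\begin{equation}\label{ETil}
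 1-\tilde V(t)=G_{t-t_1}*(1-V(t_1))+\int_{t_1}^tG_{t-s}*\tilde\nu_s\,ds.
\end{equation}
Then $|\tilde v|\le C$.

\begin{lemma}[Confinement]\label{LConf}
There is $K>0$ with the following property.
Suppose that $u(t_1)$ is $\rho$-confined and $t_1<t_2\le T$.
Suppose that for $t_1<t<t_2$, every $J_j=(A,B)$ and every $x\in J_j$,
\begin{equation}\label{EC}
 \tilde v(x)\ge\min\big\{\tilde v(A)+K(x-A),\ \tilde v(B)+K(B-x),\ \max(\tilde v(A),\tilde v(B))\big\}.
\end{equation}
Then $u(t)$ is $\rho$-confined and $\tilde v(t)=v(t)$ for $t_1\le t\le t_2$.
\end{lemma}
\begin{proof}
Fix $\beta\in C^2(\R)$ with $\beta'\ge v_*$ and $\beta(s)=s^2$ for $s\ge v_*$.
Since $\theta\le C(x-A)$, $1-\theta\le C(B-x)$ and $|\tilde v|\le C$, the function $\Lambda\beta(\tilde v)$ is bounded above by each of
\[
 \beta(\tilde v(A))+C(x-A),\qquad\beta(\tilde v(B))+C(B-x),\qquad\beta\big(\max(\tilde v(A),\tilde v(B))\big).
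\]
With $K=C/v_*$, \eqref{EC} therefore implies $\beta(\tilde v)\ge\Lambda\beta(\tilde v)$.
As $|Z|\le v^2=\beta(v)$, it follows that
\begin{equation}\label{EChord}
 v^2-\Lambda|Z|\ge(1-\Lambda)\big(\beta(v)-\beta(\tilde v)\big).
\end{equation}

In the rest of the proof, constants may depend on $\eps$.
Let $\Gamma=1+\|u_t\|_2$.
If $\psi\in H^1(\T)$ vanishes outside $J$, then $|u_x|=zu_x$ gives
\begin{equation}\label{EKey}
 \Big|\int_\T\psi\,d|u_x|\Big|=\Big|\int_J(\psi z)_x(u-\bar u)\,dx\Big|\le C\Gamma\|\psi\|_{H^1}N.
\end{equation}
The function $\Phi=\tilde v-v$ solves
\[
 \Phi_t=\eps^2\Phi_{xx}-a^2\Phi+\eps(\nu_t-\tilde\nu_t),\qquad\Phi(t_1)=0,
\]
with a source bounded in $H^{-1}(\T)$.
We test this equation with $\Phi$ and apply \eqref{EKey} to $\psi=2v(1-\Lambda)\Phi$.
This gives
\[
 \frac12\frac d{dt}\|\Phi\|_2^2+\eps^2\|\Phi_x\|_2^2\le C\Gamma\|\Phi\|_{H^1}N.
\]
The right-hand side of \eqref{EChord} vanishes outside $J$ and has $H^1$ norm at most $C\|\Phi\|_{H^1}$.
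Thus \eqref{EN} and \eqref{EKey} give
\[
 N\dot N\le C\Gamma\|\Phi\|_{H^1}N+C\|v_t\|_\infty N^2.
\]
Hence $Y=N^2+\|\Phi\|_2^2$ satisfies $\dot Y\le C(\Gamma^2+\|v_t\|_\infty)Y$ and $Y(t_1)=0$.
The coefficient is integrable by Theorem \ref{TWP}, so $Y\equiv0$.
\end{proof}

\begin{lemma}\label{LSlope}
Assume \textup{(W)}.
There are $R>1$ and $\sigma_0\in(0,1)$ such that, if $\eps,\eta,\sqrt{t_1}\le\sigma_0$, then \eqref{EC} at a time $t\in(t_1,T]$ follows from
\begin{equation}\label{ESlope}
 \pm\tilde V_y(P_j\pm y,t)\ge K\eps\quad\text{for }\rho<y<R\text{ and all }j.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{EDuh}, \eqref{EBad} and \eqref{ETil},
\[
 1-\tilde V(t)=\sum_j(G_t*\varphi_j)(\cdot-P_j)+\int_{t_1}^tG_{t-s}*\tilde\nu_s\,ds+O(\eta+\sqrt{t_1}).
\]
Choose $\kappa>0$ such that $G_t*\varphi_j\ge4\kappa$ on $[-1,1]$ for all $j$ and $t\le T$.
For small $\sigma_0$, we then have $1-\tilde v\ge3\kappa$ on $\partial J$.
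At distance at least $R$ from all the $P_j$, the first two terms are at most $Ce^{-cR}$.
So $1-\tilde V\le2\kappa$ there if $R$ is large, and $\tilde v$ exceeds the third entry of the minimum in \eqref{EC}.
At all other points of $J$, integration of \eqref{ESlope} shows that $\tilde v$ is at least the first or the second entry.
\end{proof}

\subsection{Step initial orientations}

When $\rho=0$, we have $\tilde\nu_t=\sum_jk_j(t)\delta_{p_j}$.
Here $k_j=\int\phi_j\,d\nu_t$, where $\phi_j$ equals $\theta$ on $J_j$, $1$ at $p_j$, $1-\theta$ on $J_{j+1}$, and zero elsewhere on $\R$.
Consequently,
\begin{equation}\label{Ek}
 C\ge k_j\ge2v_*\Big|\int\phi_j\,du_x\Big|=2v_*|\bar u_{j+1}-\bar u_j|.
\end{equation}

\begin{lemma}\label{LStep}
Let the data be as in Theorem \ref{TRate}, with sharp wells or in case \textup{(F)}, and let $c_0>0$.
For small $\eps$ the following holds.
If $t_2\le T$ and all $k_j\ge c_0$ on $(0,t_2)$, then $u$ is $0$-confined on $[0,t_2]$.
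\end{lemma}
\begin{proof}
We apply Lemma \ref{LConf} with $\rho=t_1=0$.
Put
\[
 \Psi_j(y,t)=\int_0^tG_{t-s}(y)k_j(s)\,ds.
\]
By \eqref{EG1}, $-\partial_y\Psi_j\ge c\operatorname{erfc}(y/2\sqrt t)$ for $y>0$.
For sharp wells, Lemma \ref{LWell} gives, for $0<y<R$,
\[
 \pm\tilde V_y(P_j\pm y,t)\ge c\min(1,y/\sqrt t)+c\operatorname{erfc}(y/2\sqrt t)-C\eps\ge c'-C\eps.
\]
The term $C\eps$ accounts for $v_0^\eps-\bar v_0^\eps$ and the remote terms.
So Lemma \ref{LSlope} applies.

In case (F), we have $1-\tilde V=\sum_j\Psi_j(\cdot-P_j,t)$, which is at least $c\sqrt t$ at each $P_j$.
At distance at least $R\sqrt t$ from all the $P_j$, it is at most $C\sqrt t\,(e^{-R^2/4}+e^{-c/\eps})$.
Thus \eqref{EC} holds at those points if $R$ is fixed large enough.
For $0<y<R\sqrt t$, we have $\pm\tilde V_y(P_j\pm y,t)\ge c\operatorname{erfc}(R/2)-Ce^{-c/\eps}\ge K\eps$.
This gives \eqref{EC} at the remaining points.
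\end{proof}

\begin{lemma}\label{LThin}
For the data of Theorem \ref{TRate}, there is $C_1\ge1$ such that $u$ is $C_1\eps$-confined on $[0,T]$ for small $\eps$.
\end{lemma}
\begin{proof}
Assume (W), and take $t_1=0$ and $\rho=C_1\eps$.
Since $G_s$ decreases in $|y|$, a nonnegative source in $I_j$ makes a nonnegative contribution to $\pm\tilde V_y(P_j\pm y,t)$ for $y>\rho$.
Hence Lemma \ref{LWell} gives
\[
 \pm\tilde V_y(P_j\pm y,t)\ge cy-C\eps\ge(cC_1-C)\eps\quad\text{for }\rho<y<R.
\]
For large $C_1$ this is \eqref{ESlope}, and Lemmas \ref{LSlope} and \ref{LConf} apply.
This argument uses only \eqref{EUnif}, the constants in the definition of a well, the assumption on $v_0^\eps$, and the confinement of the initial orientation.

In case (F), \eqref{EShort} and \eqref{Ek} give $k_j\ge c_0>0$ on some interval $(0,t_0)$, with $c_0$ and $t_0$ independent of $\eps$.
By Lemma \ref{LStep} and its proof, $u$ is $0$-confined on $[0,t_0]$ and $1-V(t_0)=\sum_j\Psi_j(\cdot-P_j,t_0)$.
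By \eqref{EG1} and \eqref{EUnif}, the functions $\Psi_j(\cdot,t_0)$ are wells with constants independent of $\eps$.
We apply the preceding argument with initial time $t_0$.
\end{proof}

\subsection{General initial data}

General data become confined after a short time.
The first step of the proof adapts the usual finite-time extinction argument for total variation flow; cf.\ \cite{ACDM}.

\begin{lemma}[Formation of facets]\label{LForm}
Let the data be as in Theorem \ref{TMain}, and fix $0<\rho<\min(\sigma_0,\sqrt T)$.
For all sufficiently small $\eps$, there is $t_1\le\rho^2$ such that $u$ is $\rho$-confined on $[t_1,T]$.
\end{lemma}
\begin{proof}
In this proof, constants may depend on $\rho$, and $o(1)$ refers to $\eps\to0$.

\emph{Step 1: confinement at most times.}
In this step $J$, $\Lambda$ and $N$ are defined with $\rho/4$ in place of $\rho$.
Let $q_j=(1-\varphi_j)^2$ and $3\delta=\min_j(q_j(\rho/4)-q_j(0))>0$.
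We call a time \emph{slow} if $\|u_t\|_2\le\eps^{-1/4}$.
At a slow time, $Z$ varies by at most $C\eps^{1/4}$ on each $I_j$.
Hence, by \eqref{EShort}, at slow times $t\le t_0$ we have on $J_j$
\[
 v^2-\Lambda|Z|\ge\big[(\bar v_0^\eps)^2-(1-\theta)q_{j-1}(0)-\theta q_j(0)\big]-C\sqrt{t_0}-o(1).
\]
The bracket is at least $3\delta-o(1)$.
Indeed, within distance $\sqrt\eps$ of $p_{j-1}$, we have $\theta=o(1)$ and $(\bar v_0^\eps)^2\ge q_{j-1}(\rho/4)-o(1)$.
The situation near $p_j$ is symmetric.
Elsewhere $\bar v_0^\eps=1-o(1)$, while $q_i(0)\le1-3\delta$ for all $i$.
We fix $t_0\in(0,\rho^2]$, independent of $\eps$, such that $v^2-\Lambda|Z|\ge\delta$ on $J$ at slow times $t\le t_0$.

We have $N\le C|u_x|(J)$ and $|u-\bar u|\le C$.
So \eqref{EN} gives $\dot N\le-c+C\|v_t\|_2$ at almost every slow time $t\le t_0$ with $N(t)>0$.
Moreover, \eqref{EN0} gives $\dot N\le C(\|u_t\|_2+\|v_t\|_2)$ a.e., and $\dot N=0$ a.e.\ on $\{N=0\}$.
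By \eqref{EUnif}, the times that are not slow form a set of measure $O(\eps^{1/2})$, and the integral of $\|u_t\|_2$ over this set is $O(\eps^{1/4})$.
Also $\int_0^T\|v_t\|_2\,dt=O(\eps^{1/2})$ and $N(0)=o(1)$.
Integrating $\dot N$ and using $N(t_0)\ge0$, we conclude that
\[
 \mathcal B=\{t\in(0,t_0):N(t)>0\}\quad\text{satisfies}\quad|\mathcal B|=o(1).
\]

\emph{Step 2: a good starting time.}
By \eqref{EUnif}, we can choose $t_1\in(t_0/2,t_0)\setminus\mathcal B$ at which \eqref{Ev} holds as an equation in $x$ and
\[
 \int_0^{L/\eps}V_t(y,t_1)^2\,dy=\eps^{-1}\|v_t(t_1)\|_2^2\le C.
\]
Define $\omega$ by
\begin{equation}\label{EOm}
 1-V(t_1)=\sum_j(G_{t_1}*\varphi_j)(\cdot-P_j)+\int_{(0,t_1)\setminus\mathcal B}G_{t_1-s}*\nu_s\,ds+\omega.
\end{equation}
By \eqref{EDuh} and \eqref{EBad}, $\|\omega\|_\infty\le\eta+C|\mathcal B|^{1/2}=o(1)$.

Let $\mathcal A_j=\{y:\rho/2<|y-P_j|<R+1\}$, with $R$ from Lemma \ref{LSlope}.
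Since $\nu_{t_1}$ vanishes on $\mathcal A_j$, the equation bounds $V(t_1)$ in $H^2(\mathcal A_j)$.
The first two terms on the right of \eqref{EOm} are bounded in $C^2(\overline{\mathcal A_j})$, because $t_1\ge t_0/2$ and the sources stay at distance at least $\rho/4$ from $\mathcal A_j$.
Thus $\omega$ is bounded in $H^2(\mathcal A_j)$.
By interpolation, $\omega_y=o(1)$ uniformly on $\mathcal A_j$.

Take a smooth cut-off $\zeta$, a fixed function of $y-P_j$, which is supported in $\mathcal A_j$ and equals $1$ near the set $\{\rho\le|y-P_j|\le R\}$.
We split $\omega=\zeta\omega+(1-\zeta)\omega$ and use $\int_{|y|>r}|G_\tau'|=2G_\tau(r)\le C/r$.
On that set we obtain
\[
 \sup_{\tau>0}|\partial_y(G_\tau*\omega)|\le\|(\zeta\omega)_y\|_\infty+C\|\omega\|_\infty=o(1).
\]

\emph{Step 3: persistence.}
We now define $\tilde V$ with the parameters $\rho$ and $t_1$.
By \eqref{ETil} and \eqref{EOm},
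\begin{multline*}
 1-\tilde V(t)=\sum_j(G_t*\varphi_j)(\cdot-P_j)+G_{t-t_1}*\omega\\
 +\int_{(0,t_1)\setminus\mathcal B}G_{t-s}*\nu_s\,ds+\int_{t_1}^tG_{t-s}*\tilde\nu_s\,ds.
\end{multline*}
All the sources here are nonnegative and supported in $\bigcup I_j$.
As in Lemma \ref{LThin}, it follows that
\[
 \pm\tilde V_y(P_j\pm y,t)\ge c\rho-o(1)\ge K\eps\quad\text{for }\rho<y<R,\ t_1<t\le T.
\]
Since $u(t_1)$ is $\rho$-confined, Lemmas \ref{LSlope} and \ref{LConf} complete the proof.
\end{proof}

\section{Convergence}\label{S5}

Let $h_j^\eps(t)$ be the mean of $u(t)$ over the middle third of $(p_{j-1},p_j)$.
Set $d_j^\eps=h_{j+1}^\eps-h_j^\eps$ and $\xi_j^\eps(t)=v(p_j,t)$; both are bounded by \eqref{EUnif}.
Define $W_j^\eps$ by \eqref{EW}, with $d_j^\eps$ and $\xi_j^\eps$ in place of $d_j$ and $\xi_j$.

\begin{lemma}[Consistency]\label{LCons}
Let $\eps\le\rho\le1$, and suppose that $u$ is $\rho$-confined on $[t_1,T]$.
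Set
\[
 \sigma=\rho+\sqrt{t_1}+\eta+\|u_0^\eps-u^{h^0}\|_2.
\]
Then $(h^\eps,\xi^\eps)$ is a $C\sigma$-solution on $[0,T]$.
If $(h,\xi)$ solves the limit system on $[0,T]$, then $\mathcal E^\eps(T)\le C\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: the order parameter.}
Let $n_j(s)=\nu_s(I_j)\le C$.
In \eqref{EDuh} we replace $\nu_s$ by $\sum_jn_j(s)\delta_{P_j}$.
The error from times $s<t_1$ is $O(\sqrt{t_1})$, as in \eqref{EBad}.
The error from times $s>t_1$ is $O(\rho)$, by \eqref{EG2} and the bound for remote terms.
Thus
\begin{equation}\label{EPoint}
 1-V(y,t)=\sum_j\Big((G_t*\varphi_j)(y-P_j)+\int_0^tG_{t-s}(y-P_j)n_j(s)\,ds\Big)+O(\sigma).
\end{equation}
By \eqref{EG1}, the sum is uniformly Lipschitz in $y$.
Its integral over a period is bounded.
Therefore
\begin{equation}\label{EOsc}
 |v-\xi_j^\eps|\le C\sigma\ \text{ on }I_j,\qquad\|1-v\|_1\le C\sigma.
\end{equation}

Since $\eps\le\rho$, \eqref{EZ} gives
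\begin{equation}\label{EOscZ}
 \operatorname*{osc}_{I_j}Z\le C\sqrt{\eps\rho}\,\|u_t\|_2\le C\rho\|u_t\|_2.
\end{equation}
If the positive part of $u_x$ charges $I_j$, then $Z=v^2$ somewhere in $I_j$.
If the negative part does, then $Z=-v^2$ somewhere in $I_j$.
By \eqref{EOscZ} and \eqref{EUnif}, both happen simultaneously only on a set of times of measure $O(\rho^2)$.
At almost all other times $s>t_1$, we have $|u_x|(I_j)=|d_j^\eps|$, and hence $n_j=2|d_j^\eps|\xi_j^\eps+O(\sigma)$ by \eqref{EOsc}.
The exceptional times, together with $(0,t_1)$, have measure $O(\sigma^2)$.
Estimating their contribution as in \eqref{EBad}, we deduce from \eqref{EPoint} that
\begin{equation}\label{EProf}
 1-V(y,t)=\sum_jW_j^\eps(y-P_j,t)+O(\sigma).
\end{equation}
At $y=P_j$, this is \eqref{Exi} with an error $O(\sigma)$.

\emph{Step 2: the orientation.}
Set $\chi_j^\eps=\operatorname{sgn}d_j^\eps$ if $d_j^\eps\ne0$, and $\chi_j^\eps=z(p_j,t)$ otherwise.
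Then $\chi_j^\eps\in\operatorname{Sgn}d_j^\eps$.
For a.e.\ $t>t_1$, in either case, $Z=\chi_j^\eps v^2$ at some point of $I_j$.
By \eqref{EOsc} and \eqref{EOscZ},
\[
 |Z-(\xi_j^\eps)^2\chi_j^\eps|\le C\sigma(1+\|u_t\|_2)\quad\text{on }I_j.
\]
Integration of \eqref{EZ} over $J_j$ gives, for a.e.\ $t>t_1$,
\begin{equation}\label{EFacet}
 \dot h_j^\eps\int_{J_j}\alpha(v)\,dx=Z(p_j-\eps\rho)-Z(p_{j-1}+\eps\rho).
\end{equation}
Hence $|\dot h_j^\eps|\le C$.
The integral equals $\alpha(1)\ell_j+O(\sigma)$ by \eqref{EOsc}.
So the error in \eqref{Eh} is at most $C\sigma(1+\|u_t\|_2)$ for $t>t_1$.
For $t<t_1$ it is at most $C(1+\|u_t\|_2)$.
By \eqref{EUnif}, its $L^1$ norm is $O(\sigma)$.
Also $|h_j^\eps(0)-h_j^0|\le C\sigma$, which proves the first assertion.

\emph{Step 3: the error.}
Lemma \ref{LStab} gives $|h_j^\eps-h_j|+|\xi_j^\eps-\xi_j|\le C\sigma$.
Hence $W_j^\eps$ may be replaced by $W_j$ in \eqref{EProf}.
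For $t\ge t_1$, we have $\|u(t)-u^{h(t)}\|_2\le C\sigma+C\sqrt{\eps\rho}\le C\sigma$.
For $t\le t_1$, both $u(t)$ and $u^{h(t)}$ are within $C\sigma$ of $u^{h^0}$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LLim}, second part]
Take the data $(u^{h^0},\bar v_0^\eps)$.
By Lemmas \ref{LThin} and \ref{LCons}, $(h^\eps,\xi^\eps)$ is a $C\eps$-solution.
By Lemma \ref{LStab}, this family converges uniformly on $[0,T]$ to some $(h,\xi)$.
Along a subsequence, $\chi^\eps$ converges weakly-$*$ in $L^\infty(0,T)$.
The relations $|\chi_j^\eps|\le1$ and $\chi_j^\eps d_j^\eps=|d_j^\eps|$ pass to the limit, as do \eqref{Exi} and the integrated form of \eqref{Eh}.
Thus $(h,\xi)$ is a solution.
We have $\xi_j\ge v_*$, and then $\xi_j\le1$ by \eqref{Exi}.
Since $T$ is arbitrary and solutions are unique, the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
By Lemmas \ref{LForm} and \ref{LCons}, $\limsup_{\eps\to0}\mathcal E^\eps(T)\le C\rho$ for every small $\rho>0$, with $C$ independent of $\rho$.
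Hence $\mathcal E^\eps(T)\to0$.

Each $W_j(\cdot,t)$ is continuous and decreases in $|y|$ from $1-\xi_j(t)$ to $0$, with exponential decay uniform in $t\le T$.
So the image under $v^\eps(t)$ of $[p_j-\sqrt\eps,p_j+\sqrt\eps]$ converges to $[\xi_j(t),1]$, and $v^\eps\to1$ outside these intervals.
Both limits are uniform in $t$, which gives the convergence of graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TRate} \textup{(i)}]
Apply Lemma \ref{LThin}, and then Lemma \ref{LCons} with $t_1=0$ and $\rho=C_1\eps$.
\end{proof}

\section{Facet splitting and optimality of the rate}\label{S6}

\begin{proof}[Proof of Theorem \ref{TRate} \textup{(ii)} and \textup{(iii)}]
By (i), the means in \eqref{Ek} satisfy $\bar u_{j+1}-\bar u_j=d_j+O(\eps)$.
If no $d_j$ vanishes on $[0,T]$, then $k_j\ge c_0>0$ there, and Lemma \ref{LStep} gives (ii).

For (iii), let $F_j$ be the right-hand side of \eqref{Eh}, for an index with $F_j(0)\ne0$.
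Since $\mathcal E^\eps(T)$ is nondecreasing in $T$, we may assume that there is no collision and that $|F_j|\ge c$ on $[0,T]$.
Suppose that $\mathcal E^\eps(T)=o(\eps)$ along a sequence.
Then $\xi_i^\eps=\xi_i+o(\eps)$ for all $i$.
Moreover, $\int_{p_{j-1}}^{p_j}v^2\le\ell_j-c\eps$, since $W_j\ge c$ for $|y|\le1$.
By (ii), we may use \eqref{EFacet} with $\rho=0$ and $Z(p_i)=(\xi_i^\eps)^2\chi_i$.
This gives
\[
 \tau_0(\dot h_j^\eps-\dot h_j)=F_j\bigg(\frac1{\int_{p_{j-1}}^{p_j}v^2}-\frac1{\ell_j}\bigg)+o(\eps).
\]
The right-hand side has a fixed sign and absolute value at least $c\eps$.
Hence $|h_j^\eps(T)-h_j(T)|\ge c\eps$, which contradicts $\mathcal E^\eps(T)=o(\eps)$.
\end{proof}

\begin{remark}\label{RSplit}
Collisions must be excluded in (ii).
Let $m=3$, $b=0$, $\ell_j=\ell$ and $h^0=(0,\delta,1)$.
Let $v_0^\eps=\bar v_0^\eps$, with $\varphi_j=c_je^{-|y|}$ and $1>c_1>c_2=c_3>0$.
We claim that, for suitably small fixed $T$ and $\delta>0$, the solution is not $0$-confined on $[0,T]$ for any small $\eps$.

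Suppose that it is.
As long as $d_1^\eps>0$, the signs of the three jumps are $1,1,-1$.
By \eqref{EFacet} and \eqref{EShort}, up to errors $O(\sqrt T+\eps)$ that are uniform in $\delta\le1/2$,
\[
 \alpha(1)\ell\,\dot h_2^\eps=(1-c_2)^2-(1-c_1)^2,\qquad\alpha(1)\ell\,\dot d_1^\eps=-2(1-c_1)^2.
\]
We fix $T$ so small that $\dot h_2^\eps\ge c$ and $\dot d_1^\eps\le-c$, and then take $\delta<cT$.
Thus $d_1^\eps$ decreases to zero before time $T$.
Until then $Z\le v^2$, with equality at $p_1$, and so
\[
 \alpha(\xi_1^\eps)\dot h_2^\eps=Z_x(p_1+)\le2\xi_1^\eps v_x(p_1+).
\]
In \eqref{EDuh}, the source at $P_1$ has the continuous mass $2\xi_1^\eps d_1^\eps$.
The jump relation for the heat potential gives $\eps v_x(p_1+)=\xi_1^\eps d_1^\eps+O(e^{-c/\eps})$ for $t>0$.
Hence $d_1^\eps\ge c\eps$ at almost every time before $d_1^\eps$ vanishes.
This contradicts the continuity of $d_1^\eps$.
\end{remark}

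\end{document}
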